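\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathbb{F}}

\title{Erd\H{o}s--Hajnal exponents of tournaments:\\ a wider gap and exact values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Erd\H{o}s--Hajnal exponent $\xi(H)$ of a tournament $H$ is the supremum of those $\epsilon\leq 1$ for which every $H$-free tournament of order $n$ has a transitive subtournament of order $\Omega(n^{\epsilon})$. Choromanski, Chudnovsky and Seymour proved that $\xi(H)>5/6$ forces $\xi(H)=1$, leaving open whether $5/6$ is best possible. We show that it is not: it can be replaced by $3/4$. We also find the exponent of the transitive blowup $\Delta(a,k,l)$ of the directed triangle. For $a\leq k,l$ it equals $1/\lceil a/2\rceil$ whenever $a\leq 6$, and for every $a$ once $k$ and $l$ are large. In particular, $1/r$ is the exponent of a tournament for every positive integer $r$.
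\end{abstract}

\section{Introduction}

A recurring theme in Ramsey theory is that excluding a small substructure forces much larger homogeneous sets than one finds in general. In a tournament the homogeneous sets are the \emph{transitive} ones, those spanning no directed cycle. Every tournament on $2^k$ vertices has a transitive set of size $k$, and random tournaments show that a logarithmic bound is all that can be guaranteed \cite{EM}.

Write $\tr(T)$ for the size of the largest transitive set in $T$. Let $f(n,H)$ be the minimum of $\tr(T)$ over all $n$-vertex tournaments $T$ which are \emph{$H$-free}, that is, have no subtournament isomorphic to $H$. Estimating $f(n,H)$ is the tournament form of the Erd\H{o}s--Hajnal problem, introduced by Alon, Pach and Solymosi \cite{APS} (see \cite{Chud} for a survey). The \emph{Erd\H{o}s--Hajnal exponent} $\xi(H)$ is the supremum of all $\epsilon\in[0,1]$ with $f(n,H)=\Omega(n^{\epsilon})$. Few exact values below $1$ are known. One is due to Liu \cite{Liu}, who showed that a certain five-vertex tournament $U_5$ has $\xi(U_5)=\log_3 2\approx 0.63$.

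The tournaments with exponent $1$ are well understood. Let $\Delta(H_1,H_2,H_3)$ consist of disjoint copies of $H_1,H_2,H_3$, where $H_1$ beats $H_2$, $H_2$ beats $H_3$ and $H_3$ beats $H_1$. In this notation an integer $k$ stands for the transitive tournament of order $k$, and $C_3$ is the directed triangle. A tournament $H$ is a \emph{pseudo-hero} if every $H$-free tournament on $n\geq 2$ vertices can be partitioned into at most $c(\log n)^d$ transitive sets, where $c$ and $d$ depend only on $H$. Clearly this gives $\xi(H)=1$. The \emph{heroes}, for which one can take $d=0$, were described by Berger et al.\ \cite{heroes}. Choromanski, Chudnovsky and Seymour \cite{CCS} described all pseudo-heroes and found a gap in the possible exponents.

\begin{thm}[Choromanski--Chudnovsky--Seymour]
\label{thm:ccs}
A tournament is a pseudo-hero if and only if all of its strong components are. A strongly connected tournament with more than one vertex is a pseudo-hero if and only if it is $\Delta(2,k,l)$ with $k,l\geq 2$, or is $\Delta(1,H',k)$ or $\Delta(1,k,H')$ with $k\geq 1$ and $H'$ a pseudo-hero. Furthermore, if $H$ is not a pseudo-hero then $\xi(H)\leq 5/6$.
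\end{thm}

Whether $5/6$ is best possible was left open. Our first result shows that it is not.

\begin{thm}
\label{thm:gap}
If $H$ is not a pseudo-hero then $f(n,H)=O(n^{3/4}\log^4 n)$. Thus no tournament has exponent strictly between $3/4$ and $1$. If in addition $H$ does not contain $\Delta(2,2,C_3)$, then $f(n,H)=O(n^{2/3}\log^4 n)$.
\end{thm}

By Theorem \ref{thm:ccs}, the tournament $\Delta(a,k,l)$ has exponent $1$ exactly when one of its classes has at most two vertices. Our second result describes what happens beyond this point.

\begin{thm}
\label{thm:exact}
Let $a\geq 3$, let $r=\lceil a/2\rceil$ and let $k,l\geq 2(r-1)!+1$. There are constants $c,C>0$ such that for all $n\geq 2$,
\[
cn^{1/r}\leq f(n,\Delta(a,k,l))\leq Cn^{1/r}\log^2 n .
\]
In particular $\xi(\Delta(a,k,l))=1/r$.
\end{thm}

Together with Theorem \ref{thm:ccs}, this determines the exponent of every $\Delta(a,k,l)$ whose smallest class has at most six vertices. For example, $\xi(\Delta(3,3,3))=1/2$ and $\xi(\Delta(5,5,5))=1/3$. We do not determine $\xi(\Delta(k,k,k))$ for $k\geq 7$. Nor do we determine the best constant in Theorem \ref{thm:gap}, which by Liu's result lies between $\log_3 2$ and $3/4$.

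Let us say how the proofs relate to earlier work. For $a=k=l$ the lower bound in Theorem \ref{thm:exact} follows from a theorem of Gir\~ao and Narayanan \cite{GN}. In Section \ref{sec:lower} we adapt their approach to unequal classes. It rests on a theorem of Fox and Sudakov \cite{FS} and on passing to dense intervals of an optimal ordering, a technique of Long \cite{Long}. The upper bounds come from ordered graphs with small independence number that avoid certain ordered subgraphs. Random graphs of large girth \cite{Spencer} would give only the exponent $4/5$ in Theorem \ref{thm:gap}, and only $2/3$ for $\Delta(3,3,3)$. To do better we label each vertex by a pair of points of an algebraic expander, as in Brada\v{c}'s work on off-diagonal Ramsey numbers \cite{Bradac}. The main new ingredient is a choice of two expanders, one supplying the labels and the other the edges, for which a short cycle must ascend as often as it descends.

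\textit{Notation:} We write $A\Rightarrow B$ if every vertex of $A$ beats every vertex of $B$. Given an ordering, $A<B$ means that all of $A$ precedes all of $B$. The \emph{backedge graph} of an ordered tournament is the ordered graph in which $u<v$ are adjacent when $v$ beats $u$. Its independent sets are transitive. In a graph $G$, two disjoint sets are \emph{complete} to each other if all edges between them are present, $e(A,B)$ counts the edges between $A$ and $B$, and $\alpha(G)$ is the independence number. Logarithms are natural unless a base is shown.

\section{Finding a large transitive set}
\label{sec:lower}

In this section we prove the following.

\begin{prop}
\label{prop:lower}
Let $r\geq 2$ and $k\geq 2r$. Then $f(n,\Delta(2r,k,k))=\Omega(n^{1/r})$.
\end{prop}

We will need two known results. The first is due to Fox and Sudakov \cite{FS}. The second is due to K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} for $j=2$ and to Erd\H{o}s \cite{Erdos} for $j=3$.

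\begin{thm}
\label{thm:fs}
For all $k$ and $\epsilon>0$, every sufficiently large $\Delta(k,k,k)$-free tournament $T$ has an ordering whose backedge graph has at most $\epsilon|T|^2$ edges.
\end{thm}

\begin{thm}
\label{thm:box}
For $j\in\{2,3\}$, $m\geq 1$ and $\delta>0$ there is $M$ with the following property. If $X_1,\ldots,X_j$ are finite sets of size at least $M$, then every subset of $X_1\times\cdots\times X_j$ of density at least $\delta$ contains a product of $j$ sets of size $m$.
\end{thm}

For the rest of the section $T$ is $\Delta(2r,k,k)$-free, and hence $\Delta(k,k,k)$-free. Constants may depend on $r$ and $k$, but not on $T$. Fix an ordering of $T$ which is \emph{optimal}, meaning that its backedge graph $G$ has as few edges as possible. Adjacency always refers to $G$. Optimal orderings have two standard properties (see \cite[Proposition 4]{Long}). First, the ordering induced on an interval is again optimal. Second, the first vertex of an interval beats at least half of the others, and the last is beaten by at least half of the others, since otherwise we could move it to the opposite end.

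Our first lemma appears as a claim in \cite{GN}. We include a short proof.

\begin{lem}
\label{lem:degree}
For every $\eta>0$ there is $M_1$ such that each interval $I$ contains fewer than $M_1$ vertices with at least $\eta|I|$ neighbours in $I$.
\end{lem}

\begin{proof}
Suppose that the set $S$ of such vertices has size at least $M_1$, where $M_1$ is large. Then $w=|I|$ is also large, so by Theorem \ref{thm:fs} and optimality $I$ spans at most $\eta^2w^2/80$ edges.

Let $v\in S$. By symmetry we may assume that $v$ has $x\geq \eta w/2$ later neighbours in $I$. Let $u$ be the $\lfloor x/2\rfloor$th of these and let $Z$ consist of those after $u$, so that $|Z|\geq \eta w/4$. There are at least $\eta w/5$ vertices $y$ with $v<y\leq u$, and so $v$ beats a set $Y$ of at least $\eta w/10$ of them. Each non-adjacent pair $(y,z)\in Y\times Z$ gives a directed triangle $v\to y\to z\to v$. Hence $v$ lies in at least $\eta^2w^2/40-\eta^2w^2/80=\eta^2w^2/80$ directed triangles within $I$.

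The triples $(v,y,z)$ with $v\to y\to z\to v$ therefore have density at least $\eta^2/80$ in $S\times I\times I$. Theorem \ref{thm:box} gives sets $A\Rightarrow B\Rightarrow C\Rightarrow A$ of size $2^k$, necessarily disjoint. Taking a transitive $k$-set in each gives $\Delta(k,k,k)$, a contradiction.
\end{proof}

\begin{lem}
\label{lem:gap}
For every $\eta>0$ there is $M_2$ such that the following holds. Let $X<Y$ be sets of size $M_2$ in an interval $I$, with at least $\eta|I|$ vertices lying after $X$ and before $Y$. Then $X$ is not complete to $Y$.
\end{lem}

\begin{proof}
Suppose that $X$ is complete to $Y$ and put $m=2^k$. If $M_2$ is large, Lemma \ref{lem:degree} gives $m$-sets $X'\subset X$ and $Y'\subset Y$ whose vertices each have fewer than $\eta|I|/4m$ neighbours in $I$. Let $Z$ be the set of vertices between $X$ and $Y$ with no neighbour in $X'\cup Y'$. Then $|Z|\geq \eta|I|/2\geq \eta M_2\geq m$ and $X'\Rightarrow Z\Rightarrow Y'\Rightarrow X'$. Again $T$ contains $\Delta(k,k,k)$.
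\end{proof}

A \emph{block} is a pair $(A,C)$, where $A$ is a transitive $r$-set, $C$ is a transitive $k$-set and $A$ is complete to $C$. We will assemble $\Delta(2r,k,k)$ from two blocks.

\begin{lem}
\label{lem:blocks}
For every $M$ there is $K$ such that the following holds. If $I,J$ are disjoint sets of size at most $w$ and $e(I,J)\geq Kw^{2-1/r}$, then there are $M$ vertex-disjoint blocks $(A,C)$ with $A\subset I$ and $C\subset J$.
\end{lem}

\begin{proof}
Deleting the vertices of fewer than $M$ blocks destroys at most $M(r+k)w$ edges, so it is enough to treat $M=1$. Every set of $2^r$ vertices contains a transitive $r$-set. By averaging, a set of $x\geq 2^r$ vertices contains at least $cx^r$ transitive $r$-sets, where $c=c(r)>0$. For large $K$, the vertices of $J$ with at least $2^r$ neighbours in $I$ account for at least $Kw^{2-1/r}/2$ edges. Consider the pairs $(A,v)$ where $v\in J$ and $A\subset I$ is a transitive $r$-set of neighbours of $v$. By convexity, their number is at least
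\[
cw\big(Kw^{1-1/r}/2\big)^r=c(K/2)^rw^r\geq 2^kw^r .
\]
So some transitive $r$-set in $I$ has $2^k$ common neighbours in $J$, and these include a transitive $k$-set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
We may assume that $n=|T|$ is a power of $2$, since otherwise we can delete fewer than half of the vertices before choosing the ordering. For each power $w\leq n$ of $2$, split the ordering into consecutive intervals of length $w$, and call these \emph{dyadic}. A pair $I<J$ of dyadic intervals of the same length $w$ is \emph{separated} if they are not consecutive. In this case at least $w$ vertices lie between them. Let $K$ be the maximum of $e(I,J)/w^{2-1/r}$ over all separated pairs of all lengths. We claim that $K$ is bounded by a constant.

Suppose that $K$ is large and is attained by $(I,J)$, of length $w$. Put $e=e(I,J)$. As $e\leq w^2$, we have $w\geq K^r\geq 64$. Split each of $I$ and $J$ into $64$ dyadic intervals, numbered in order. Each of the $64^2$ resulting pairs is separated, so it has at most $K(w/64)^{2-1/r}\leq e/512$ edges. Call such a pair \emph{rich} if it has at least $e/(2\cdot 64^2)$ edges. The rich pairs carry at least $e/2$ edges, so there are at least $256$ of them. The difference between the two indices of a pair takes $127$ values, so three rich pairs share the same difference. The first and last of these are rich pairs $(I_1,J_1)$ and $(I_2,J_2)$ with
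\[
I_1<I_2<J_1<J_2,
\]
where at least $w/64$ vertices lie between $I_1$ and $I_2$, and likewise between $J_1$ and $J_2$. The vertices between $I$ and $J$ make up at least a third of the smallest interval containing $I\cup J$. Hence by Lemma \ref{lem:gap} with $\eta=1/64$, there is no $K_{M_2,M_2}$ between any two of $I_1,I_2,J_1,J_2$.

Let $M$ be large in terms of $M_2$. As $K$ is large, Lemma \ref{lem:blocks} gives $M$ disjoint blocks $(A_1,C)$ with $A_1\subset I_1$ and $C\subset J_1$, and $M$ disjoint blocks $(A_2,B)$ with $A_2\subset J_2$ and $B\subset I_2$. Let $U_1$ and $U_2$ be the unions of the two families. There is no $K_{2M_2,2M_2}$ between $U_1$ and $U_2$, so Theorem \ref{thm:box} shows that $e(U_1,U_2)<|U_1||U_2|/(r+k)^2=M^2$. Thus we can choose $(A_1,C)$ and $(A_2,B)$ with no edge between $A_1\cup C$ and $A_2\cup B$. Since $A_1<B<C<A_2$, we obtain
\[
A_1\Rightarrow A_2\qquad\text{and}\qquad A_1\cup A_2\Rightarrow B\Rightarrow C\Rightarrow A_1\cup A_2 .
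\]
This is a copy of $\Delta(2r,k,k)$, a contradiction which proves the claim.

Every edge of $G$ with non-consecutive ends lies in a separated pair. Take the pair $(I,J)$ of greatest length $w$ containing it. Then $I$ and $J$ lie in consecutive dyadic intervals of length $2w$, and there are at most $2n/w$ such pairs. Summing over the powers $w\leq n$ of $2$,
\[
e(G)\leq n+\sum_w \frac{2n}{w}\,Kw^{2-1/r}=O(n^{2-1/r}).
\]
By Tur\'an's theorem, $\tr(T)\geq\alpha(G)\geq n^2/(2e(G)+n)=\Omega(n^{1/r})$.
\end{proof}

\section{Finding ordered graphs with small independence number}

Let $X$ be a set of size $N$. A set $E\subset X\times X$ is \emph{regular of degree $d\geq 1$} if every row and column of its $0/1$ matrix has sum $d$. It is \emph{$\sigma$-mixing} if for all $A,B\subset X$,
\begin{equation}
\label{eq:mix}
\left|\frac{|E\cap(A\times B)|}{|E|}-\frac{|A||B|}{N^2}\right|\leq \sigma\frac{\sqrt{|A||B|}}{N}.
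\end{equation}
By the expander mixing lemma, \eqref{eq:mix} holds when $E$ is regular of degree $d$ and its matrix has operator norm at most $\sigma d$ on the vectors with sum zero.

The next lemma is a version, for two arbitrary expanders, of Brada\v{c}'s count of forward independent tuples \cite{Bradac}. His argument builds on those of Alon and R\"odl \cite{AR} and of Mubayi and Verstra\"ete \cite{MV}. As in \cite{Improved}, we sample the labels independently.

\begin{lem}
\label{lem:sample}
Let $N$ be large and $\sigma\geq N^{-1/2}$. Let $E,F\subset X\times X$ be regular and $\sigma$-mixing, and let $d$ be the degree of $E$. Put $n=\lfloor N/10\rfloor$ and choose $(x_v,y_v)\in F$ uniformly and independently for $v=1,\ldots,n$. Let $G$ be the ordered graph in which $u<v$ are adjacent when $(x_u,y_v)\in E$. Then with probability at least $1/2$ both of the following hold:
\begin{enumerate}
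\item $\alpha(G)\leq 10\sigma^2N+6(N/d)\log^2N$;
\item there is a set of at least $n/2$ vertices on which both $v\mapsto x_v$ and $v\mapsto y_v$ are injective.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t$ be the least integer exceeding the bound in part 1, and let $w=\lfloor (2N/d)\log N\rfloor+1$. Then $t\geq 100\sigma^2n$ and $t\geq 2w\log N$. Fix vertices $v_1<\cdots<v_t$ and reveal their labels in order. Define
\begin{align*}
B_i&=\{y\in X:(x_{v_j},y)\notin E\text{ for all }j<i\},\\
A_i&=\{x\in X:|E\cap(\{x\}\times B_i)|<d|B_i|/2N\}.
\end{align*}
Both sets are determined before step $i$. Applying \eqref{eq:mix} to $E$ gives $\sqrt{|A_i||B_i|}\leq 2\sigma N$. Call step $i$ \emph{light} if $(x_{v_i},y_{v_i})\in A_i\times B_i$. By \eqref{eq:mix} for $F$, the probability of this, given the earlier labels, is at most $4\sigma^2+2\sigma^2=6\sigma^2$.

Suppose that $\{v_1,\ldots,v_t\}$ is independent. Then $y_{v_i}\in B_i$ for every $i$. If step $i<t$ is not light, then $x_{v_i}\notin A_i$ and so $|B_{i+1}|\leq (1-d/2N)|B_i|$. As $B_t$ is non-empty, at most $w$ steps fail to be light. There are at most $2^t$ ways to choose $t-w$ steps, so the expected number of independent $t$-sets is at most
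\[
\binom nt2^t(6\sigma^2)^{t-w}\leq\Big(\frac{12e\sigma^2n}{t}\Big)^tN^w\leq e^{-t}N^w\leq \frac1N .
\]

Since $F$ is regular, $x_v$ and $y_v$ are each uniform on $X$. The probability that a given $v$ has $x_v=x_u$ or $y_v=y_u$ for some $u\neq v$ is therefore at most $2n/N\leq 1/5$. By Markov's inequality part 2 fails with probability at most $2/5$, and $2/5+1/N\leq 1/2$.
\end{proof}

In our first application the two coordinates of a label are unrelated.

\begin{prop}
\label{prop:norm}
Let $r\geq 2$ and $s=(r-1)!+1$. For all large $m$ there is an ordered graph $G$ on $m$ vertices with $\alpha(G)=O(m^{1/r}\log^2m)$ in which no sets $L<R$ of sizes $r$ and $s$, in either order, are complete to each other.
\end{prop}

\begin{proof}
Choose an odd prime $q=O(m^{1/r})$ with $N=q^{r-1}(q-1)\geq 20m$. The projective norm graph has vertex set $X=\F_{q^{r-1}}\times\F_q^*$, with $(z,a)$ adjacent to $(z',a')$ when the norm of $z+z'$ over $\F_q$ equals $aa'$. Loops are allowed. This graph is regular of degree $d=q^{r-1}-1$, and any $r$ distinct vertices have at most $(r-1)!$ common neighbours \cite{ARS}. Its non-principal eigenvalues have absolute value at most $q^{(r-1)/2}$ \cite{AR,Szabo}.

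Apply Lemma \ref{lem:sample} with $E$ the set of ordered adjacent pairs, $F=X\times X$ and $\sigma=q^{(r-1)/2}/d$. Restrict the resulting graph to $m$ vertices of the set in part 2. Both $\sigma^2N$ and $N/d$ are $O(q)$, which gives the bound on $\alpha(G)$. If $L<R$ are complete to each other, then every $x_u$ with $u\in L$ is adjacent in the norm graph to every $y_v$ with $v\in R$. By injectivity, this is impossible when the two sizes are $r$ and $s$.
\end{proof}

For Theorem \ref{thm:gap} we must also exclude cycles in which some vertex has one earlier and one later neighbour. Such a vertex uses both coordinates of its label, so the choice of $F$ now matters.

A \emph{peak} of a cycle in an ordered graph is a vertex which comes after both of its neighbours on the cycle. The \emph{weight} of the cycle is its length minus its number of peaks. As we traverse the cycle, each edge either ascends or descends. The cycle is \emph{balanced} if equally many edges do each. Odd cycles are never balanced. Reversing the ordering changes neither the weight of a cycle nor whether it is balanced.

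The next construction uses the moment curve, a familiar source of graphs without short cycles (see, for example, \cite{Wenger}).

\begin{prop}
\label{prop:moment}
Let $h\geq 3$. For all large $m$ there is an ordered graph $G$ on $m$ vertices with $\alpha(G)=O(m^{1-1/h}\log^4m)$ which has no $4$-cycle and no unbalanced cycle of weight at most $h$.
\end{prop}

\begin{proof}
Choose a prime $p=O(m^{1/h})$ with $N=p^h\geq 20m$. Let $X=\F_p^h$ and $\gamma(z)=(z,z^2,\ldots,z^h)$. Let $S$ be the set of non-zero squares of $\F_p$ and $R$ the set of non-squares, and put
\[
E=\{(x,x+\gamma(s)):x\in X,\ s\in S\},\quad F=\{(x,x+\gamma(\tau)):x\in X,\ \tau\in R\}.
\]
Both are regular of degree $d=(p-1)/2$, and their matrices are diagonalised by the characters of $X$. Writing $\psi(z)=e^{2\pi iz/p}$, the non-principal eigenvalues have the form
\[
\frac12\Big(\sum_{z\in\F_p}\psi\big(\theta\cdot\gamma(cz^2)\big)-1\Big),\qquad \theta\in X\setminus\{0\},
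\]
where $c=1$ for $E$ and $c\in R$ for $F$. Weil's bound \cite{Weil} states that $|\sum_z\psi(g(z))|\leq(\deg g-1)\sqrt p$ for polynomials $g$ with $1\leq\deg g<p$. So these eigenvalues have absolute value at most $h\sqrt p$, and $E$ and $F$ are $\sigma$-mixing with $\sigma=3h/\sqrt p$.

Choose labels as in Lemma \ref{lem:sample}, and define the \emph{type} $\tau_v\in R$ of $v$ by $y_v=x_v+\gamma(\tau_v)$. Let $D=\lceil\log N\rceil$. For fixed $x\in X$ and $\tau\in R$, a given vertex $v$ satisfies $\tau_v=\tau$ and $(x,y_v)\in E$ with probability $d/|F|=1/N$. The probability that $D$ vertices do so for some $(x,\tau)$ is at most $N^2/D!=o(1)$. Fix labels for which this does not happen and for which the conclusions of Lemma \ref{lem:sample} hold. Let $G_0$ be the resulting graph, restricted to $m$ vertices of the set in part 2. Then $t:=\alpha(G_0)=O(p^{h-1}\log^2p)$.

Partition the edges $uv$ of $G_0$, where $u<v$, into classes according to the pair $(u,\tau_v)$. Every class has fewer than $D$ edges. Form $G$ by keeping one edge from each non-empty class, uniformly and independently. Let $t'=\lceil 8tD\log N\rceil$. By Tur\'an's theorem, any $t'$ vertices span at least $(t')^2/4t$ edges of $G_0$. If $b_i$ of these lie in the $i$th class, then the probability that none is kept is at most
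\[
\prod_i(1-b_i/D)\leq\exp\big(-(t')^2/4tD\big)\leq N^{-2t'} .
\]
By a union bound we can choose $G$ with $\alpha(G)<t'=O(m^{1-1/h}\log^4m)$.

It remains to examine the cycles of $G$. For each edge $uv$ with $u<v$ there is $s_{uv}\in S$ with $y_v-x_u=\gamma(s_{uv})$, that is,
\begin{equation}
\label{eq:edge}
x_v-x_u=\gamma(s_{uv})-\gamma(\tau_v).
\end{equation}
Traverse a cycle of weight $w\leq h$ with $j$ peaks, and let $U$ and $W$ be its sets of ascending and descending edges. Call a vertex \emph{rising} if both of its edges lie in $U$ and \emph{falling} if both lie in $W$. The later end of an edge in $U$ is either rising or a peak, so there are $|U|-j$ rising vertices. Similarly there are $|W|-j$ falling vertices. Sum \eqref{eq:edge} around the cycle, with a minus sign for edges of $W$. The two terms $\gamma(\tau_v)$ at each peak cancel, leaving
\begin{equation}
\label{eq:cycle}
\sum_{e\in U}\gamma(s_e)+\sum_{v\text{ falling}}\gamma(\tau_v)=\sum_{e\in W}\gamma(s_e)+\sum_{v\text{ rising}}\gamma(\tau_v).
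\end{equation}
Each side has exactly $w$ terms. So \eqref{eq:cycle} says that two multisets of $w$ elements of $\F_p$ have the same first $h$ power sums. As $w\leq h<p$, Newton's identities show that they are equal. Separating squares from non-squares gives the multiset identities
\begin{equation}
\label{eq:multi}
\{s_e:e\in U\}=\{s_e:e\in W\},\qquad\{\tau_v:v\text{ falling}\}=\{\tau_v:v\text{ rising}\}.
\end{equation}
In particular $|U|=|W|$, so the cycle is balanced.

Finally, a $4$-cycle has weight at most $3$, so it is balanced and satisfies \eqref{eq:multi}. Suppose that it has two peaks $v,v'$, with other vertices $u,u'$. Then $s_{uv}$ equals $s_{u'v}$ or $s_{uv'}$. This gives $x_u=x_{u'}$ or $y_v=y_{v'}$, contrary to injectivity. Suppose instead that it has one peak. Then its first vertex $u$ is joined to the unique rising vertex $v$ and the unique falling vertex $v'$. By \eqref{eq:multi} we have $\tau_v=\tau_{v'}$, so $uv$ and $uv'$ lie in the same class and were not both kept. Hence $G$ has no $4$-cycle.
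\end{proof}

\section{Finding unavoidable subgraphs of backedge graphs}

Every ordered graph $G$ is the backedge graph of a unique ordered tournament, which we denote by $T_G$. The following standard observation lets us pass from $G$ to $T_G$.

\begin{lem}
\label{lem:transfer}
If $G$ has clique number $\omega$, then $\tr(T_G)\leq\omega\,\alpha(G)$.
\end{lem}

\begin{proof}
On a transitive set, write $u\prec v$ if $u<v$ and $v$ beats $u$. This is a partial order whose chains are cliques of $G$ and whose antichains are independent sets of $G$. A partial order with no chain longer than $\omega$ is a union of $\omega$ antichains.
\end{proof}

To show that $T_G$ is $H$-free, it suffices to show that every backedge graph of $H$ contains an ordered subgraph which $G$ avoids. Our first lemma of this kind extends an argument which Gir\~ao and Narayanan \cite{GN} gave for bipartite backedge graphs.

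\begin{lem}
\label{lem:biclique}
Let $s\geq r$, $a\geq 2r-1$ and $k,l\geq 2s-1$. Every backedge graph of $\Delta(a,k,l)$ has sets $L<R$ of sizes $r$ and $s$, in some order, which are complete to each other.
\end{lem}

\begin{proof}
Let the classes be $A\Rightarrow B\Rightarrow C\Rightarrow A$, with $|A|=a$, and let $v$ be the $r$th vertex of $A$ in the ordering. The first $r$ vertices of $A$ come no later than $v$, and the last $r$ come no earlier. If $s$ vertices of $C$ follow $v$, they are complete to the first $r$ vertices of $A$. If $s$ vertices of $B$ precede $v$, they are complete to the last $r$ vertices of $A$. Otherwise $s$ vertices of $C$ precede $v$ and $s$ vertices of $B$ follow $v$, and these two sets are complete to each other.
\end{proof}

\begin{lem}
\label{lem:cycles}
Every backedge graph of $\Delta(1,C_3,C_3)$ has an unbalanced cycle of weight at most $3$. Every backedge graph of $\Delta(2,2,C_3)$ has a $4$-cycle or an unbalanced cycle of weight at most $4$.
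\end{lem}

\begin{proof}
A triangle is unbalanced and has weight $2$, so we may assume that the backedge graph is triangle-free. If a copy of $C_3$ is split into non-empty sets $P<Q$, then strong connectivity gives an edge of the backedge graph between $P$ and $Q$. In particular, no other vertex is adjacent to all three vertices of a copy of $C_3$.

For the first statement, let $\{v\}\Rightarrow X\Rightarrow Y\Rightarrow\{v\}$, where $X$ and $Y$ are copies of $C_3$. As $v$ is not adjacent to all of $X$, some $x\in X$ follows $v$. Similarly some $y\in Y$ precedes $v$. As $y$ is not adjacent to all of $X$, some vertex of $X$ precedes $v$. As $x$ is not adjacent to all of $Y$, some vertex of $Y$ follows $v$. Thus there are edges $x_1x_2$ in $X$ and $y_1y_2$ in $Y$ with $x_1,y_1<v<x_2,y_2$. Now $vx_1x_2y_1y_2$ is a $5$-cycle with peaks $x_2$ and $y_2$. It is unbalanced and has weight $3$.

For the second statement, let $A\Rightarrow B\Rightarrow X\Rightarrow A$, where $X$ is a copy of $C_3$. Name the vertices so that $a_1<a_2$, $b_1<b_2$ and $x_1<x_2<x_3$. Two vertices from different classes are adjacent exactly when they occur in the order $b_i<a_j$, $x_i<b_j$ or $a_i<x_j$. Assume that there is no $4$-cycle. Then $A$ is not complete to $B$, and neither $a_1$ nor $b_2$ is adjacent to all of $X$. Hence
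\[
x_1<a_1<b_2<x_3 .
\]

Suppose first that $a_1<x_2<b_2$. Then $x_1,x_2$ have the common neighbour $b_2$, and $x_2,x_3$ have the common neighbour $a_1$. So the edge inside $X$ is $x_1x_3$. Now $x_1b_2x_2a_1x_3$ is a $5$-cycle with peaks $b_2$ and $x_3$, and has weight $3$.

Otherwise $x_2<a_1$ or $x_2>b_2$. Reversing both the ordering and all edges of the tournament preserves the backedge graph, exchanges the roles of $A$ and $B$, and exchanges these two cases. So assume that $x_2<a_1$. Again $x_1$ and $x_2$ have the common neighbour $b_2$, so the edge between $\{x_1\}$ and $\{x_2,x_3\}$ is $x_1x_3$. We have $b_1<x_2$, as otherwise $x_1b_1x_2b_2$ is a $4$-cycle. Thus $b_1$ is adjacent to $a_1$ and $a_2$. We then have $a_2>x_3$, as otherwise $b_1a_1x_3a_2$ is a $4$-cycle. This gives the $6$-cycle
\[
b_1<a_1<x_3>x_1<b_2<a_2>b_1 .
\]
It has four ascending edges and two peaks, so it is unbalanced and has weight $4$.
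\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
We may assume that $n$ is large. A $\Delta(a,k,l)$-free tournament is also $\Delta(2r,k',k')$-free for $k'=\max(2r,k,l)$, so Proposition \ref{prop:lower} gives the lower bound.

For the upper bound, let $s=(r-1)!+1\geq r$ and take the $n$-vertex graph $G$ from Proposition \ref{prop:norm}. By Lemma \ref{lem:biclique}, the tournament $T_G$ is $\Delta(a,k,l)$-free. The graph $G$ has no clique of order $r+s$, since the first $r$ vertices of such a clique would be complete to the last $s$. Lemma \ref{lem:transfer} gives $\tr(T_G)=O(n^{1/r}\log^2n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
As in \cite{CCS}, we reduce to minimal obstructions. If $H'$ is a subtournament of $H$ then $f(n,H)\leq f(n,H')$, so we may assume that every proper subtournament of $H$ is a pseudo-hero. By Theorem \ref{thm:ccs}, $H$ is then strongly connected and has more than one vertex.

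Let $T_0$ be a single vertex and let $T_{i+1}=\Delta(T_i,T_i,T_i)$. A transitive set meets at most two of the three parts of $T_{i+1}$, so $|T_i|=3^i$ and $\tr(T_i)\leq 2^i$. If every $T_i$ is $H$-free then $f(n,H)=O(n^{\log_32})$, which suffices since $\log_32<2/3$.

Otherwise take the least $i$ such that $T_i$ contains $H$. By minimality and strong connectivity, this copy meets all three parts of $T_i$. So $H=\Delta(H_1,H_2,H_3)$ for non-empty pseudo-heroes $H_1,H_2,H_3$. If at least two of these are non-transitive, then $H$ contains $\Delta(1,C_3,C_3)$. If exactly one is, then by Theorem \ref{thm:ccs} the other two each have at least two vertices, and $H$ contains $\Delta(2,2,C_3)$. If none is, then by Theorem \ref{thm:ccs} each has at least three vertices, and $H$ contains $\Delta(3,3,3)$.

Let $G$ be the $n$-vertex graph from Proposition \ref{prop:moment}, with $h=4$ if $H$ contains $\Delta(2,2,C_3)$ and $h=3$ otherwise. By Lemma \ref{lem:biclique} with $r=s=2$, every backedge graph of $\Delta(3,3,3)$ has a $4$-cycle. Together with Lemma \ref{lem:cycles}, this shows that $T_G$ is $H$-free in each of the three cases. As $G$ is triangle-free, Lemma \ref{lem:transfer} gives
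\[
f(n,H)\leq 2\alpha(G)=O(n^{1-1/h}\log^4n).\qedhere
\]
\end{proof}

\end{document}
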